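\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Elation generalised quadrangles of order $(q^2,q)$, where $q$ is odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for an odd prime $p$, every elation generalised quadrangle of order $(p^4,p^2)$ is a flock quadrangle. For every odd $q$, we classify in terms of flocks the elation generalised quadrangles of order $(q^2,q)$ with a metabelian elation group. We also show that every elation generalised quadrangle of order $(q^2,q)$ is a skew translation quadrangle, so that $q$ must be a prime power.
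\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalised quadrangle} of order $(s,t)$ is a geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two points lie on at most one line, and a point off a line is collinear with exactly one point of that line. It is an \emph{elation generalised quadrangle} if some group of collineations, the \emph{elation group}, fixes all lines on a base point and is regular on the points not collinear with that point. This paper concerns the order $(q^2,q)$ with $q>1$. The main examples of this order are the \emph{flock quadrangles}, which come from flocks of a quadratic cone in $\PG(3,q)$.

Let $p$ be a prime. Bloemen, Thas and Van Maldeghem \cite{BTvM} showed that elation generalised quadrangles of order $(p,t)$ are classical. Bamberg, Penttila and Schneider \cite{BPS} proved that those of order $(s,p)$ are classical or flock quadrangles; the substance of their theorem is the order $(p^2,p)$. For a prime power $q$, the closest result we know of is due to K.~Thas \cite{KT12}. He obtains a flock quadrangle when the elation group is special with centre of order $q$ and its commutator map is a non-singular bilinear form over $\F_q$. Some hypothesis is needed, since Payne's Roman quadrangles \cite{Payne89}, with $q=3^n$ and $n\ge3$, are not flock quadrangles. They belong to a family $\R(\C)$ attached to semifield flocks, which is defined in Section~\ref{flocks}. We prove the following.

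\begin{thm}\label{main}
Let $q=p^n$, where $p$ is an odd prime, and let $\s$ be an elation generalised quadrangle of order $(q^2,q)$ with elation group $G$. Suppose that $n\le2$, or that $G$ is metabelian, or that $|Z(G)|\ge q$. Then either
\begin{enumerate}
\item[(i)] $\s$ is a flock quadrangle; or
\item[(ii)] $n\ge3$, $p<4n^2-8n+2$, and $\s\cong\R(\C)$ for an additive $q$-clan $\C$ of rank $3$.
\end{enumerate}
In particular, every elation generalised quadrangle of order $(p^4,p^2)$ is a flock quadrangle.
\end{thm}

The case $n=1$ is the result of \cite{BPS} for odd $p$ and $s=p^2$. The Roman quadrangle with $q=27$ shows that the last statement has no analogue for $n=3$. The proof rests on two results about the elation group. The first has no hypothesis on $q$ or on the group.

\begin{thm}\label{skew}
Every elation generalised quadrangle of order $(q^2,q)$ is a skew translation quadrangle. Consequently $q$ is a power of a prime $p$, and the elation group is a $p$-group.
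\end{thm}

\begin{thm}\label{special}
Let $G$ be the elation group of an elation generalised quadrangle of order $(q^2,q)$, where $q=p^n$ is odd. If $n\le2$, or $G$ is metabelian, or $|Z(G)|\ge q$, then $G$ is a special group of exponent $p$ with centre of order $q$.
\end{thm}

One would like Theorem~\ref{main} to hold with no hypothesis on $G$ for all $n$, and we have not been able to prove this for $n\ge3$. By Theorems~\ref{skew} and~\ref{special}, what is missing is exactly that the symmetries about the base point are central in $G$. This is a case of the centrality conjecture of K.~Thas \cite{KT18}. For even $q$ we prove only Theorem~\ref{skew}, and we do not treat the orders $(s,q)$ with $s\ne q^2$.

Sections~\ref{background} and~\ref{flocks} collect definitions and the results that we quote. Section~\ref{families} contains the proof of Theorem~\ref{skew} and our lemmas on Kantor families. Theorems~\ref{special} and~\ref{main} are proved in Sections~\ref{proofspecial} and~\ref{proofmain}.

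We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $g^H$ is the set of conjugates of $g$ under $H$. The stabiliser of $x$ in $G$ is $G_x$. A group $G$ is \emph{metabelian} if $G'$ is abelian, and a $p$-group is \emph{special} if $Z(G)=G'=\Phi(G)$. We use the three subgroups lemma in this form: if $K$ and $N$ are normal in $G$ and $[[K,G],K]\le N$, then $[K',G]\le N$. The trace from $\F_q$ to $\F_p$ is $\Tr$.

\section{Generalised Quadrangles and Kantor Families}\label{background}

\subsection*{Kantor families}

A \emph{Kantor family} of order $(s,t)$ in a group $G$ of order $s^2t$ consists of subgroups $A_i\le A_i^*$, for $0\le i\le t$, of orders $s$ and $st$, such that $A_i\cap A_j^*=1$ and $A_iA_j\cap A_k=1$ for distinct $i,j,k$. It defines a quadrangle whose points are the elements of $G$, the cosets $A_i^*g$ and a symbol $\infty$, and whose lines are the cosets $A_ig$ and symbols $[A_i]$. The line $A_ig$ is incident with its elements and with $A_i^*g$, and $[A_i]$ is incident with $\infty$ and all the $A_i^*g$. The group $G$ acts by right multiplication as an elation group with base point $\infty$. Every elation generalised quadrangle has this form \cite[\S8.2]{FGQ}.

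Let $\Omega_i$ be the set of points $A_i^*g$, and say that the lines $A_ig$ have \emph{type} $i$. Two lines of type $i$ meet only if they lie on the same point of $\Omega_i$. For $i\ne j$ we have $G=A_iA_j^*$, so every conjugate of $A_i$ meets every conjugate of $A_j^*$ trivially. This gives:
\begin{enumerate}
\item[(F)] A non-identity element fixing a line of type $i$ fixes no point of $\Omega_j$, and hence no line of type $j$, for $j\ne i$.
\end{enumerate}

In a generalised quadrangle of order $(q^2,q)$, any three pairwise disjoint lines have exactly $q+1$ transversals. This is a theorem of Bose and Shrikhande; see \cite[1.2.4]{FGQ}. Applying it to two lines of type $i$ together with $[A_j]$, and to three lines of type $i$, we obtain:
\begin{enumerate}
\item[(T2)] Two disjoint lines of type $i$ have exactly $q$ transversals of type $j$, for each $j\ne i$.
\item[(T3)] Three pairwise disjoint lines of type $i$ have exactly $q$ transversals other than $[A_i]$.
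\end{enumerate}

\subsection*{Skew translation quadrangles}

The quadrangle is a \emph{skew translation quadrangle} if $G$ has a normal subgroup $U$ of order $t$ with $A_i^*=A_iU$ for all $i$. The elements of $U$ are the \emph{symmetries} about $\infty$. Chen and Hachenberger proved that $s$ and $t$ are then powers of one prime \cite{Hach96}.

A skew translation quadrangle of odd order $(q,q)$ is isomorphic to the symplectic quadrangle $\mathsf W(q)$. This is proved in \cite{KT18}, and it also follows from work of Yoshiara and Ghinelli, as explained in \cite{BGS}. We need it only to identify the quadrangle in Theorem~\ref{main}(ii).

\section{Flock Quadrangles and Additive Clans}\label{flocks}

\subsection*{Two constructions}

Let $q=p^n$ be odd, let $X$ and $U$ be $\F_p$-spaces of orders $q^2$ and $q$, and let $\beta\colon X\times X\to U$ be symmetric and biadditive. We write $G(\beta)$ for the set $X\times X\times U$ with the product
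\[
(x,y,u)(x',y',u')=\bigl(x+x',\ y+y',\ u+u'+\tfrac12\beta(x,y')-\tfrac12\beta(x',y)\bigr).
\]
An additive map $T$ of $X$ is \emph{self-adjoint} if $\beta(Tx,y)=\beta(x,Ty)$ for all $x,y$. Put
\[
A(T)=\{(x,Tx,0):x\in X\},\qquad A(\infty)=\{(0,y,0):y\in X\}.
\]
Suppose that $T_0,\dots,T_{q-1}$ are self-adjoint and satisfy
\begin{equation}\label{aniso}
\beta(x,(T_j-T_k)x)\ne0\qquad(x\ne0,\ j\ne k).
\end{equation}
In the following two cases, the subgroups $A(T_j)$ and $A(\infty)$, with their products with $U$, form a Kantor family.

First, let $X=\F_q^2$ and $U=\F_q$, and let $\beta$ be $\F_q$-bilinear. The quadratic forms $\frac12\beta(x,T_jx)$ have anisotropic differences, that is, they form a \emph{$q$-clan}. The substitution $(x,y,u)\mapsto(x,\frac12\beta(x,y)-u,y)$ turns our subgroups into the usual Kantor family of this $q$-clan. The resulting quadrangles are the flock quadrangles \cite{Thas87}.

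Second, let $\C$ be an \emph{additive $q$-clan}: an additive group of $q$ symmetric $\F_q$-bilinear forms on $X=\F_q^2$ whose non-zero members are anisotropic. This is the same thing as a semifield flock. The \emph{rank} of $\C$ is the dimension of its $\F_q$-span. Take $U=\Hom(\C,\F_p)$, let $\beta(x,y)$ be the map $\phi\mapsto\Tr\phi(x,y)$, and let the $T_j$ be the $q$ scalar maps. Then \eqref{aniso} holds, and it gives the Kantor conditions that involve $A(\infty)$. The others follow because $\mathrm{SL}_2(q)$, acting on the first two coordinates, is transitive on the $q+1$ subgroups. We call this quadrangle $\R(\C)$.

\subsection*{Three results on finite fields}

For odd $q=p^n$ we shall use the following.
\begin{enumerate}
\item[(R1)] (Carlitz \cite{Carlitz}) An additive permutation of $\F_q$ that fixes $1$ and preserves the set of squares is a field automorphism.
\item[(R2)] (Blokhuis \cite{Blokhuis}) An additive subgroup of $\F_{q^2}$ of order $q$ that contains $1$ and consists of squares is $\F_q$.
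\item[(R3)] (Ball, Blokhuis and Lavrauw \cite{BBL}) If the internal points of a conic in $\PG(2,q)$ contain a subplane of order $p$, then $n\ge3$ and $p<4n^2-8n+2$.
\end{enumerate}

\section{Kantor Families of Order $(q^2,q)$}\label{families}

From now on, the subgroups $A_i\le A_i^*$ form a Kantor family of order $(q^2,q)$ in $G$. Let $\psi_i(g)$ be the number of lines of type $i$ fixed by $g$, minus the number of points of $\Omega_i$ fixed by $g$. Feng \cite{Feng} uses related characters of elation groups.

\begin{lem}\label{char}
The function $\psi=\psi_i$ does not depend on $i$.
\end{lem}

\begin{proof}
Let $E_i$ be the space of complex functions on the lines of type $i$ that sum to zero over the lines on each point of $\Omega_i$. It is a $G$-module with character $\psi_i$. For $j\ne i$, $f\in E_i$ and a line $m$ of type $j$, let $(\theta_{ij}f)(m)$ be the sum of $f(\ell)$ over the lines $\ell$ of type $i$ meeting $m$. A line of type $i$ meets exactly one line on a given point of $\Omega_j$, and that line has type $j$. Hence $\theta_{ij}f\in E_j$. By (T2),
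\[
(\theta_{ji}\theta_{ij}f)(\ell)=q^2f(\ell)+q\sum_{\ell'\text{ disjoint from }\ell}f(\ell')=q^2f(\ell).
\]
So the $G$-modules $E_i$ and $E_j$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
Let $\Delta$ be the set of elements of $G$ that fix no line of any type. If $g\ne1$ and $g\notin\Delta$, then $\psi(g)=0$ by (F) and Lemma~\ref{char}. If $g\in\Delta$, then $-\psi(g)$ is the number of fixed points of $g$ in $\Omega_i$. Since $G$ is transitive both on $\Omega_i$ and on the lines of type $i$, we have
\[
0=\sum_{g\in G}\psi(g)=(q^3-q^2)-q^2|\Delta\cap A_i^*|.
\]
Thus $|\Delta\cap A_i^*|=q-1$. For $j\ne i$, the group $A_i^*\cap A_j^*$ has order $q$, and its non-identity elements lie in $\Delta$ by (F). Therefore
\[
A_i^*\cap A_j^*=\{1\}\cup(\Delta\cap A_i^*).
\]
This subgroup does not depend on $j$, nor, by symmetry, on $i$. Call it $U$. As $\Delta$ is closed under conjugation, $U$ is normal in each $A_i^*$, and so in $G=A_0^*A_1^*$. Comparing orders gives $A_i^*=A_iU$. The last assertion now follows from \cite{Hach96}.
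\end{proof}

The proof also shows that $\psi$ vanishes outside $U$. The images of the $A_i$ in $G/U$ are pairwise complementary. We write $Z=Z(G)$, and we define $M$ by $M/U=Z(G/U)$. Since $G$ is a $p$-group, $M>U$.

\begin{lem}\label{basic}
For each $i$, the following hold.
\begin{enumerate}
\item[(i)] The subgroup fixing each of two disjoint lines of type $i$ has order at most $q$. Hence $N_G(A_i)\le A_i^*$ and $Z\le U$.
\item[(ii)] Every element of $A_i^*\setminus U$ is conjugate to an element of $A_i$.
\item[(iii)] If $z\in M\setminus A_i^*$, then $z^{A_i}=zU$ and $|C_{A_i}(z)|=q$. Hence $U\le G'$.
\item[(iv)] If $1\ne z\in M\cap A_i$, then $z$ centralises $U$, and $U$ is abelian.
\item[(v)] Suppose that $Z=U$. If $\ell$ has type $i$ and $x\in\Omega_i$ is not on $\ell$, then $G_\ell\cap G_x$ is transitive on the $q$ lines of type $i$ on $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (F), the subgroup is semiregular on the $q$ transversals of type $j$. For $g\notin A_i^*$ this gives $|A_i\cap A_i^g|\le q$.

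(ii) Such an element is not in $\Delta$, so it fixes a line of some type. By (F) the type is $i$.

(iii) We have $z^{A_i}\subseteq zU$, while $C_{A_i}(z)\le A_i\cap A_i^z$ has order at most $q$.

(iv) The element $z$ fixes all of $\Omega_i$, so it fixes $q^2$ lines of type $i$, as $\psi(z)=0$. Since $z^G\cap A_i=\{z\}$, these are the lines $A_ig$ with $g\in C_G(z)$, and $A_i\le C_G(z)$. Take $j\ne i$. The lines of type $j$ meeting $A_i$ are the $q^2$ lines $A_ja$ with $a\in A_i$. The fixed lines of type $i$ meeting $A_ja$ are the $A_iba$ with $b\in C_{A_j}(z)$. By (iii), $q-1$ of them are disjoint from $A_i$. Double counting with (T2) shows that exactly $q^2-q$ fixed lines of type $i$ are disjoint from $A_i$. So all $q$ lines $A_iu$ with $u\in U$ are fixed, and $z$ centralises $U$. The conjugates $zu$ of $z$ then centralise $U$ too, so $U$ is abelian.

(v) We may take $\ell=A_i$. The number of $A_i$-orbits on lines of type $i$ exceeds the number on $\Omega_i$ by $q^{-2}\sum_{a\in A_i}\psi(a)=q-1$. The $q$ lines $A_iu$ are fixed by $A_i$, and they account for this excess. So the lines on any other orbit of points form a single orbit.
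\end{proof}

\emph{For the rest of the paper $q=p^n$ is odd.} The next lemma is the source of all our restrictions on abelian subgroups.

\begin{lem}\label{triad}
Let $D$ be an abelian subgroup containing $U$, and let $J$ be a set of indices with $i\notin J$. For $j\in J$, let $1\ne e_j\in D\cap A_j$ satisfy $e_jU\subseteq e_j^{A_i}$. If all the $e_j$ lie in one right coset of $A_i^*$, then
\[
\sum_{j\in J}|C_{A_i}(e_j)|\le q.
\]
\end{lem}

\begin{proof}
Let $e$ be one of the $e_j$. As $e$ has odd order, the lines $A_i$, $A_ie$ and $A_ie^2$ are pairwise disjoint. For $j\in J$ we can write $e=be_ju$ with $b\in D\cap A_i$ and $u\in U$. There are $|C_{A_i}(e_j)|$ elements $a\in A_i$ with $e_j^a=e_ju$. For each of them, since $D$ is abelian,
\[
A_ie^m=A_i(e_ju)^m=A_ie_j^ma\qquad(m=0,1,2).
\]
So $A_ja$ meets all three lines. These transversals are distinct, and (T3) gives the bound.
\end{proof}

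\begin{lem}\label{triangle}
Let $i,j,k$ be distinct. If $1\ne e_j\in M\cap A_j$ and $1\ne e_k\in M\cap A_k$ lie in the same right coset of $A_i^*$, then $[e_j,e_k]\ne1$.
\end{lem}

\begin{proof}
Otherwise $\langle e_j,e_k,U\rangle$ is abelian by Lemma~\ref{basic}(iv), and Lemmas~\ref{basic}(iii) and~\ref{triad} give $2q\le q$.
\end{proof}

Let $N$ be a normal subgroup with $U\le N$ and $N\cap A_i\ne1$. Choose a chief series of $G$ through $U$ and $N$. Let $N_1$ be its largest term meeting $A_i$ trivially, and let $N_2$ be the next term. Then $N_2\cap A_i$ has order $p$, and we call its generators \emph{leading elements} of $A_i$ in $N$.

\begin{lem}\label{leading}
Let $d$ be a leading element of $A_i$ that centralises $U$, and put $c=|C_G(d)|/q^3$. Then $d\in Z(A_i^*)$, and the conjugacy class of $dU$ in $G/U$ has size $q/c$. For $j\ne i$ we have $dU\subseteq d^{A_j}$ and $|C_{A_j}(d)|=c$.
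\end{lem}

\begin{proof}
We have $d^G\subseteq dN_1$ and $dN_1\cap A_i=\{d\}$, so $d\in Z(A_i)$. For $u\in U$, Lemma~\ref{basic}(ii) gives a conjugate of $du$ in $A_i$. It lies in $dN_1$, so it is $d$. Thus $dU\subseteq d^G$. The other assertions follow from $G=A_i^*A_j$.
\end{proof}

\begin{lem}\label{few}
An abelian normal subgroup $D$ containing $U$ meets at most $(q+1)/2$ of the $A_i$ non-trivially.
\end{lem}

\begin{proof}
Let $I$ be the set of indices concerned. For $j\in I$, choose a leading element $d_j$ of $A_j$ in $D$, and put $c_j=|C_G(d_j)|/q^3$. Take $i\in I$ with $c_i$ least. The $(|I|-1)(p-1)$ elements $d_j^m$, with $j\in I\setminus\{i\}$ and $0<m<p$, lie in $C_G(d_i)\setminus A_i^*$. This set is a union of $c_i-1$ right cosets of $A_i^*$. One coset contains at most one power of each $d_j$, so by Lemmas~\ref{triad} and~\ref{leading} it contains at most $q/c_i$ of these elements. Hence $(|I|-1)(p-1)<q$.
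\end{proof}

\begin{lem}\label{core}
If $Z=U$ and $A_i$ is non-abelian, then $A_i\cap M\cap G'\ne1$.
\end{lem}

\begin{proof}
Write $A=A_i$ and $A^*=A_i^*$, and take $1\ne c\in Z(A)\cap A'$. Then $c\in Z(A^*)$. We show that $c$ fixes every point of $\Omega_i$.

Suppose that $c$ moves $x=A^*g$. Let $\ell=Ag$ and $S=G_\ell\cap G_{\ell c}$. Then
\[
A^*\cap G_\ell\le C_G(c)\cap G_\ell\le S.
\]
The first group has order at least $q$ by Lemma~\ref{basic}(v), and $|S|\le q$ by Lemma~\ref{basic}(i). So all three coincide and have order $q$. Since $G_x=G_\ell U$, it follows that
\begin{equation}\label{cent}
C_G(c)\cap G_x\le A^*.
\end{equation}
By Lemma~\ref{basic}(v) again, $|G_\ell\cap G_{xc}|=q|S|=q^2$, so $G_\ell$ fixes $xc$. Its action on the lines of type $i$ on $xc$ commutes with the regular action of the abelian group $U$. So it induces an abelian group on these lines, and $G_\ell'\le S$. In particular $c^g\in S\le A^*$, and $c^g$ commutes with $c$.

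If instead $c$ fixes $A^*g$, then $c\in(A^*)^g$, and again $c^g$ commutes with $c$. Hence $N=\langle c^G\rangle$ is abelian. If $c$ moved a point $x\in\Omega_i$, then \eqref{cent} would give $N\cap G_x\le N\cap A^*$. These two groups are conjugate, so they would be equal, and $c$ would fix $x$.

Thus $c$ fixes $\Omega_i$ pointwise, and $NU\le A^*\cap G'$. The non-trivial normal subgroup $NU/U$ meets the centre of $G/U$, and the result follows.
\end{proof}

The next proof begins by factorising a normal subgroup over the family. This device is taken from Hachenberger \cite{Hach96}, and it also appears in \cite{BPS}.

\begin{lem}\label{many}
If at least $(q+1)/2$ of the $A_i$ are abelian, then $G$ is special of exponent $p$, and $Z=U$.
\end{lem}

\begin{proof}
Let $I$ be the set of $i$ with $A_i$ abelian. When $q=3$ every $A_i$ is abelian, so in all cases $|I|-1>q/p$. In particular $|I|\ge3$.

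Let $i,j\in I$ be distinct, and write $y\in M$ as $beu$ with $b\in A_i$, $e\in A_j$ and $u\in U$. Modulo $U$, the element $b\equiv ye^{-1}$ commutes with both $A_i$ and $A_j$. So $b,e\in M$. By Lemma~\ref{basic}(iv), $M$ centralises $U$, and the three subgroups lemma gives $M'\le Z$.

Now let $y\in M\setminus U$, and choose $i\in I$ with $y\notin A_i^*$. For $j\in I\setminus\{i\}$, write $y\in b_je_jU$ with $b_j\in M\cap A_i$ and $1\ne e_j\in M\cap A_j$. All the $e_j$ lie in $A_i^*y$, and
\[
[e_j,e_k]=[b_j^{-1}y,b_k^{-1}y]=[y,b_j][y,b_k]^{-1}.
\]
By Lemma~\ref{triangle}, the commutators $[y,b_j]$ are distinct. Hence $|Z|>q/p$, and so $Z=U$.

It follows that $g\mapsto[y,g]$ is a homomorphism onto $U$ for each $y\in M\setminus U$. Taking $y$ with $y^p\in U$, we see that $U$ is elementary abelian. So $\Phi(G)$ centralises $M$. But we have just seen that no element of $M\setminus U$ centralises $M$. Therefore $\Phi(G)\cap M=U$, which forces $\Phi(G)=U$. Thus $G$ is special and each $A_i$ is elementary abelian. As $G=A_0A_1U$ has class $2$ and $p$ is odd, its exponent is $p$.
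\end{proof}

\section{The Proof of Theorem \ref{special}}\label{proofspecial}

If $G$ is metabelian, put $D=G'$. If $|Z|\ge q$, then $Z=U$, so $M$ is the second centre of $G$ and centralises $G'$; in this case put $D=M\cap G'$. In both cases $D$ is an abelian normal subgroup containing $U$. It meets every non-abelian $A_i$ non-trivially, by Lemma~\ref{core} in the second case. Lemmas~\ref{few} and~\ref{many} now give the conclusion.

It remains to prove that $Z=U$ when $n\le2$. This is clear for $n=1$. So we assume, for a contradiction, that:
\begin{quote}
\emph{$q=p^2$ and $|Z|=p$.}
\end{quote}
Then $U$ is abelian, $[U,G]\le Z$, and $H=C_G(U)$ has index $p$ in $G$. At most one $A_i$ lies in $H$, so the set $I_0$ of indices with $A_i\not\le H$ has at least $p^2$ elements. For $i\in I_0$ we have $C_U(A_i)=Z$.

Put $L=M\cap H$. Then $L>U$, and $L'\le Z$ by the three subgroups lemma. We also have
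\begin{equation}\label{dL}
[d,L]\le Z\qquad\text{for $i\in I_0$ and $d\in Z(A_i)\cap H$}.
\end{equation}
Indeed, if $y\in L$ and $a\in A_i$, then $y^a\in yU$, so $[d,y]^a=[d,y^a]=[d,y]$.

\medskip\noindent Step 1: \emph{$|L/U|\ge p^3$.}
Suppose not. Then at most $p+1$ of the $A_i$ meet $L$ non-trivially. So the set $I$ of $i\in I_0$ with $A_i\cap L=1$ satisfies $|I|\ge p^2-p-1>p+1$. Define normal subgroups
\[
P=\{g\in H:[g,L]\le Z\},\qquad Y=\{g\in P:[g,G]\le L\}.
\]
Then $L\le Y$. The three subgroups lemma gives $[Y',G]\le Z$, and so $Y'\le U$ by Lemma~\ref{basic}(iii).

Fix $z\in L\setminus U$, and let $i\in I$. Since $z\notin A_i^*$, the group $C_{A_i}(z)$ has order $p^2$, and so it meets $H$ non-trivially. Hence $A_i$ has a leading element $d_i$ in the normal subgroup $C_G(\langle z,U\rangle)$. The centraliser of $d_i$ contains $A_i^*$ and $z$, so by Lemma~\ref{leading} the class of $d_iU$ has size at most $p$. It has size exactly $p$, because $d_i\notin L$. Therefore $|C_G(d_i):A_i^*|=p$, and $C_G(d_i)\le A_iL$.

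The centraliser of $d_iU$ in $G/U$ has index $p$, so it is normal. Thus $A_i$ centralises $N_i/U$, where $N_i=\langle d_i^G\rangle L$. By \eqref{dL} we have $L<N_i\le P$, so $N_i\cap Y>L$. For distinct $i,j\in I$, the group $(N_i\cap N_j)/U$ is centralised by $A_i$ and $A_j$, so $N_i\cap N_j=L$. As $|I|>p+1$, we conclude that
\begin{equation}\label{Ybig}
|Y/L|\ge p^3.
\end{equation}

For $i\in I$ put $B_i=(Y\cap A_i)L$. Since $[Y\cap A_i,A_i]\le L\cap A_i=1$, the group $A_i$ centralises $B_i/U$. So $B_i\cap B_j=L$ for distinct $i,j\in I$. To contradict \eqref{Ybig}, it is now enough to show that $|Y:B_i|\le p$.

If $|L/U|=p$, then $d_i$ centralises $L$. For $w\in Y$ and $a\in A_i$ we have $w^a\in Lw$, so $[d_i,w]^a=[d_i,w]$. Thus $[d_i,w]$ lies in $C_L(A_i)$, which equals $Z$ by Lemma~\ref{basic}(i). Hence $C_Y(d_i)$ has index at most $p$ in $Y$, and it lies in $Y\cap A_iL=B_i$.

If $|L/U|=p^2$, then $|Y/U|\ge p^5$, so there is an element $a\ne1$ in $Y\cap A_i$. Modulo $U$ it commutes with $A_i$ and with $Y$. But $a\notin M$, so $A_iY\ne G$ and $|Y:Y\cap A_i^*|\le p^3$. As $Y\cap A_i^*$ has index $p^2$ in $B_i$, we again get $|Y:B_i|\le p$.

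\medskip\noindent Step 2: \emph{$|L:L\cap A_i^*|\le p^2$ for every $i\in I_0$.}
Write $A=A_i$. For $y\in L$, define $\chi_y\in\Hom(A,U/Z)$ by $\chi_y(a)=[y,a]Z$. The map $y\mapsto\chi_y$ is a homomorphism, and its kernel is $L\cap A_i^*$ by Lemma~\ref{basic}(iii).

Suppose that the image has order at least $p^3$. Since $|A|=p^4$, this gives $|A'|\le p$, and so $A'\le Z(A)\cap H$. By \eqref{dL}, the index of $C_L(A')$ in $L$ is at most $p$. Let $y\in C_L(A')$, $a\in A$ and $b\in A\cap H$. Then $y^{ab}=y^{ba}$, which says that $[y,b]^a=[y,b]$. So $[y,b]\in Z$, and $\chi_y$ vanishes on $A\cap H$. Only $p$ homomorphisms from $A$ to $U/Z$ do so. Hence the image of $L$ has order at most $p^2$, a contradiction.

\medskip\noindent Step 3: \emph{the contradiction.}
Choose $K$ with $U<K\le L$ and $|K/U|=p^3$. By Step 2, $K\cap A_i\ne1$ for all $i\in I_0$. So the abelian group $K/U$ has at least $p^2$ subgroups of order $p$, and it is elementary abelian. Commutation is an alternating form on $K/U$ with values in $Z$. As the dimension is odd, its radical contains a non-zero vector. The $p+1$ two-dimensional subspaces on this vector cover $K/U$, and their preimages in $K$ are abelian.

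Since $p^2>2(p+1)$, one of these preimages, say $D$, meets three subgroups $A_i,A_j,A_k$ non-trivially. The group $D\cap A_i^*$ has index $p$ in $D$, and both $D\cap A_j$ and $D\cap A_k$ meet each of its cosets. This contradicts Lemma~\ref{triangle}, and Theorem~\ref{special} is proved. \qed

\section{The Proof of Theorem \ref{main}}\label{proofmain}

By Theorem~\ref{special}, $G$ is special of exponent $p$ with centre $U$. Thus $M=G$, and each $A_i$ is abelian. The operation $g+h=gh[h,g]^{1/2}$ makes $G$ into an $\F_p$-space in which the $A_i$ are subspaces and $gh=g+h+\frac12[g,h]$.

We have $G=A_0\oplus A_q\oplus U$, and modulo $U$ the subspace $A_1$ is the graph of an isomorphism from $A_0$ to $A_q$. Use it to identify both with one space $X$, and put $\beta(x,y)=[(x,0,0),(0,y,0)]$. This map is symmetric because $A_1$ is abelian. Now $G=G(\beta)$, $A_q=A(\infty)$, and
\[
A_j=\{(x,T_jx,\lambda_j(x)):x\in X\}\qquad(0\le j<q).
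\]
Here each $T_j$ is self-adjoint, each $\lambda_j\colon X\to U$ is additive, and $T_0=0$, $T_1=1$, $\lambda_0=0$.

Lemma~\ref{triangle} gives \eqref{aniso}, and in particular $\beta(x,x)\ne0$ for $x\ne0$. Lemma~\ref{basic}(iii) gives
\begin{equation}\label{onto}
\beta(x,X)=U\qquad(x\ne0).
\end{equation}
The condition $A_jA_0\cap A_q=1$ reads
\begin{equation}\label{triple}
\tfrac12\beta(x,T_jx)+\lambda_j(x)\ne0\qquad(x\ne0,\ 0<j<q).
\end{equation}

We first determine $\beta$ from its algebra of adjoints, a tool familiar from the study of $p$-groups of class $2$ (see \cite{Wilson}).

\begin{lem}\label{adjoint}
One of the following holds.
\begin{enumerate}
\item[(a)] There are $\F_q$-structures on $X$ and $U$ for which $\beta$ is $\F_q$-bilinear.
\item[(b)] The self-adjoint maps form a field of order $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $T^*$ is an adjoint of an additive map $T$ if $\beta(Tx,y)=\beta(x,T^*y)$ for all $x,y$. The maps that have an adjoint form an algebra $\mathcal B$.

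Suppose first that some non-zero self-adjoint map is singular. Its kernel $X_1$ and image $X_2$ are orthogonal, so $X=X_1\oplus X_2$. By \eqref{onto}, both have order $q$, and $\beta(x,\cdot)$ maps $X_r$ bijectively onto $U$ whenever $0\ne x\in X_r$. Let $\mathcal B_r$ be the corresponding algebra for the restriction of $\beta$ to $X_r$. If $S\in\mathcal B_r$ kills some $x\ne0$, then $\beta(x,S^*X_r)=0$, so $S^*=0$ and $S=0$. By Wedderburn's theorem, $\mathcal B_r$ is a field of order at most $q$. Restricting the $T_j$ to $X_r$ and projecting to $X_r$ gives $q$ self-adjoint elements of $\mathcal B_r$, which are distinct by \eqref{aniso}. So we may identify $X_r$ with $\F_q$ in such a way that
\[
\beta(x,y)=\pi_1(x_1y_1)+\pi_2(x_2y_2),
\]
where $\pi_1,\pi_2\colon\F_q\to U$ are additive bijections. Since $\beta(x,x)\ne0$ for $x\ne0$, the map $f=-\pi_1^{-1}\pi_2$ takes non-zero squares to non-squares. By (R1), $f(a)=f(1)a^\sigma$ for a field automorphism $\sigma$. Thus $\pi_1^{-1}\beta(x,y)=x_1y_1-f(1)x_2^\sigma y_2^\sigma$, and (a) holds after twisting the scalars on $X_2$ by $\sigma$.

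Suppose now that every non-zero self-adjoint map is invertible. If $0\ne T\in\mathcal B$, then $T^*T$ is self-adjoint, and it is non-zero because $\beta(x,T^*Tx)=\beta(Tx,Tx)$. So $\mathcal B$ is a field, and the self-adjoint maps form a subfield $E$. As $E$ contains the $T_j$ and $X$ is an $E$-space, $|E|$ is $q$ or $q^2$. The first possibility is (b). In the second, we may take $X=E$ and $\beta(x,y)=\pi(xy)$ with $\pi$ additive. The kernel of $\pi$ has order $q$, and its non-zero elements are non-squares. By (R2) it is an $\F_q$-subspace of $E$, and so (a) holds.
\end{proof}

In case (a) one could now appeal to \cite{KT12}. We give a direct argument instead.

\begin{lem}\label{gauss}
Let $Q$ be an anisotropic quadratic form on $X=\F_q^2$, and let $\lambda\colon X\to\F_q$ be additive. If $Q(x)+\lambda(x)\ne0$ for all $x\ne0$, then $\lambda=0$.
\end{lem}

\begin{proof}
Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $\zeta$ be a primitive complex $p$-th root of unity. For $\mu\in\F_q$, define $w(\mu)\in X$ by $\Tr(\mu\lambda(x))=\Tr B(w(\mu),x)$ for all $x$. The map $w$ is additive, so $w(\mu)=\sum_{a=0}^{n-1}\mu^{p^a}w_a$ with $w_a\in X$.

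For $\mu\ne0$ we have $\sum_x\zeta^{\Tr(\mu Q(x))}=-q$. Completing the square, we find that the number of zeros of $Q+\lambda$ is
\[
q-\sum_{\mu\ne0}\zeta^{-\Tr(Q(w(\mu))/\mu)}.
\]
This number is $1$, so every term of the sum is $1$. Hence, for all $\mu\ne0$,
\begin{equation}\label{poly}
0=\Tr\bigl(Q(w(\mu))/\mu\bigr)=\sum_{a,b,c}\tfrac12B(w_a,w_b)^{p^c}\mu^{p^{a+c}+p^{b+c}-p^c},
\end{equation}
where the indices are taken modulo $n$.

A sum of three of the numbers $1,p,\dots,p^{n-1}$ determines its summands, even when it is known only modulo $q-1$. This is seen from the digits in base $p$; when $p=3$, three equal summands give a single power of $3$, and all other sums have digit sum $3$. Let $0<r<n$. It follows that
\[
p^{a+c}+p^{b+c}+1\equiv 2p^r+p^c\pmod{q-1}
\]
only if $c=0$ and $a=b=r$. So the coefficient of $\mu^{2p^r-1}$ in \eqref{poly} is $Q(w_r)$, and therefore $w_r=0$. Now \eqref{poly} becomes $\Tr(\mu Q(w_0))=0$, whence $w_0=0$ as well.
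\end{proof}

\subsection*{Completion of the proof}

Suppose that Lemma~\ref{adjoint}(a) holds. Self-adjoint maps are then $\F_q$-linear. By \eqref{aniso}, \eqref{triple} and Lemma~\ref{gauss}, every $\lambda_j$ is zero. So our Kantor family is given by the first construction of Section~\ref{flocks}, and $\s$ is a flock quadrangle.

Suppose that Lemma~\ref{adjoint}(b) holds. Then $X$ is a two-dimensional $\F_q$-space, and the $T_j$ are the scalar maps. For each $\mu\in\Hom(U,\F_p)$ there is a unique symmetric $\F_q$-bilinear form $\phi_\mu$ with $\mu\beta=\Tr\phi_\mu$. For $x\ne0$, the map $c\mapsto\beta(x,cx)$ is a bijection from $\F_q$ to $U$ by \eqref{aniso}, so $\phi_\mu(x,x)\ne0$ when $\mu\ne0$. Thus the $\phi_\mu$ form an additive $q$-clan $\C$, and $\beta$ is the map attached to $\C$ in Section~\ref{flocks}.

Assume that $\C$ lies in the span of two independent symmetric forms $\phi$ and $\phi'$, where we may take $\phi\in\C$. Then the map $T$ defined by $\phi(x,Ty)=\phi'(x,y)$ is not scalar and is self-adjoint for $\beta$, contrary to (b). So $\C$ has rank $3$. In the projective plane of symmetric forms, the anisotropic forms are the internal points of the conic of degenerate forms. Three $\F_q$-independent members of $\C$ span over $\F_p$ a subplane of such points. By (R3), $n\ge3$ and $p<4n^2-8n+2$.

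It remains to show that the $\lambda_j$ vanish in this case too. Fix $x\ne0$, and put $K=\F_qx\times\F_qx\times U$. This subgroup has order $q^3$ and meets each $A_j$ in $q$ elements. The subgroups $K\cap A_j$ and $(K\cap A_j)U$ form a Kantor family in $K$. It defines a skew translation quadrangle of order $(q,q)$, which is therefore $\mathsf W(q)$.

The collineations of $\mathsf W(q)$ that fix every line on a point form a group with a normal Sylow $p$-subgroup of order $q^3$, so $K$ is that subgroup. Choose a symplectic basis whose first and last vectors represent the points $\infty$ and $1\in K$. The matrix $\operatorname{diag}(-1,1,1,-1)$ then induces an automorphism $\tau$ of $K$ that inverts every element of every $K\cap A_j$. This automorphism is linear for our addition. It is $-1$ on the span $\F_qx\times\F_qx\times0$ of $K\cap A_0$ and $K\cap A_q$, and so it is trivial on $K'=U$. Hence every $K\cap A_j$ lies in this span, and $\lambda_j(x)=0$. Therefore $\s\cong\R(\C)$. \qed

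\end{document}
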